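\documentclass{amsart}
\usepackage{amscd,amssymb}
\def\Spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}
\def\gr{\operatorname{gr}}
\def\DR{\operatorname{DR}}
\def\rk{\operatorname{rank}}
\def\cdh{\mathrm{cdh}}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cK{\mathcal K}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\cL{\mathcal L}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fl{\mathfrak l}
\def\tOmega{\tilde\Omega}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\begin{document}
\title{The $K$-theory of spherical varieties}
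\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $cdh$-cohomology of differential forms on a spherical variety is given by
the syzygies of a single ring, the seminormalization of its inertia scheme.
We use this to decide when an affine spherical variety is $K_n$-regular and to
describe the Grothendieck group of a spherical cone.
\end{abstract}
\maketitle

\section{Introduction}

In characteristic $0$, the difference between the $K$-theory and the homotopy
$K$-theory of a variety is governed by cyclic homology and the groups
$H^q_\cdh(X,\Omega^p)$ \cite{CHW}. Corti\~nas, Haesemeyer, Walker and Weibel
computed these groups for toric varieties, using Danilov's sheaves
\cite[4.1]{toric}, and recovered the equality $K_0(X)=\Z$ for affine toric $X$,
which is the stable part of Gubeladze's theorem \cite{Gu}. This paper replaces
the torus by an arbitrary connected reductive group $G$, and toric varieties by
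spherical varieties.

Here no sheaf can play the role of Danilov's, since $H^q_\cdh(X,\Omega^p)$ can
be nonzero for $q>0$ even when $X$ is affine. We use instead the inertia scheme
\[
I_X=\{(x,\xi)\in X\times\fg\mid \xi\cdot x=0\}
\]
and the ring $\cS(X)$ of functions on its seminormalization. For every affine
spherical $X$, normal or not, Theorem \ref{main} gives
\[
H^q_\cdh(X,\Omega^p)\cong\Tor^{k[\fg]}_{p-q}(\cS(X),k)_p .
\]
There is a sheaf version for non-affine $X$, which reduces to Danilov's formula
when $G$ is a torus.

This settles the question of $K$-regularity (Theorem \ref{Kreg}). An affine
spherical variety is always $K_{-1}$-regular. It is $K_0$-regular exactly when
$(I_X)_{\rm red}$ is seminormal, and $K_1$-regular exactly when $I_X$ is reduced
and seminormal. For a spherical cone, the negative $K$-groups vanish and
$K_0(X)/\Z$ is the group of extra generators of $\cS(X)$ over $k[\fg]$
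(Corollary \ref{K0}). Such a cone is $K_2$-regular only if it is smooth
(Proposition \ref{K2}); the toric case of this is due to Haesemeyer and
Henderson-Walshe \cite{HHW}.

Theorem \ref{cores} bounds the extra generators by the invariant theory of
finitely many pairs of reductive groups. It shows that $K_0(X)=\Z$ for all
normal spherical cones of minimal rank, a class which includes horospherical
varieties and reductive monoids. Every spherical pair of a semisimple group and a
connected reductive subgroup that fails the invariant-theoretic condition gives
a normal cone with $K_0(X)\ne\Z$ (Proposition \ref{huge}).

The closest earlier work is that of Broer \cite{Broer} and Brion \cite{Brion},
who proved vanishing theorems for $H^q(\Omega^p\otimes\cL)$, $q>p$, on flag
varieties and on smooth toroidal varieties. The use of the bundle of isotropy
algebras and its Koszul complex is theirs. The idea of computing cohomology from
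zeros of vector fields goes back to Carrell and Lieberman \cite{CL}; see
\cite{HR} for the universal zero scheme. What is added here is the passage to
singular varieties by seminormalization, and the analysis of the diagonal $q=p$,
where $K_0$ lives.

Two limitations should be stated. Our results concern $K_0$, so they yield
stable freeness of projective modules, whereas Gubeladze proved freeness. Also,
when $K_0(X)\neq\Z$ we describe it in terms of $\cS(X)$, and do not obtain a closed
formula in terms of the colored cone.

\medskip
{\em Notation.} The field $k$ is algebraically closed of characteristic $0$.
The group $G$ is connected reductive, with Lie algebra $\fg$, Borel subgroup $B$
and maximal torus $T\subset B$. We put $S=k[\fg]$, graded with $\fg^*$ in degree
$1$. Varieties are reduced and separated, but may be reducible. Differentials are
over $k$ unless stated otherwise. We write $\underline\Omega^p_X$ for the
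complex of Zariski sheaves computing $H^*_\cdh(-,\Omega^p)$ (the Du Bois
complex).

\section{Review of spherical varieties}

A general reference for this section is \cite{Tim}.

We call a $G$-variety {\em spherical} if $B$ has finitely many orbits on it. For
normal irreducible varieties this is the usual notion, and it passes to closed
$G$-stable subvarieties. The {\em rank} of a $G$-orbit is the rank of the lattice
of weights of its $B$-semi-invariant rational functions. A {\em spherical cone}
is an affine spherical variety whose coordinate ring has a $G$-stable grading
$k\oplus R_1\oplus R_2\oplus\cdots$.

\medskip
{\it Resolution of singularities.}
Let $O$ be an open orbit of a spherical variety $X$, and put $V=X\setminus O$.
The closure of $O$ has an equivariant resolution $Y$ which is {\em toroidal}. We
need two properties of a smooth toroidal variety: the boundary $D=Y\setminus O$
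is a simple normal crossing divisor, and the action map
$\fg\otimes\cO_Y\to T_Y(-\log D)$ is onto. We obtain an abstract blow-up square
\begin{equation}\label{square}
\begin{CD} D @>>> Y\\ @VVV @VVV\\ V @>>> X.\end{CD}
\end{equation}
The resolution may be chosen to dominate finitely many given equivariant
modifications. The construction of cubical hyperresolutions in \cite[I.2]{GNPP}
uses only such choices and the passage to closed stable subvarieties. Thus $X$
has an equivariant cubical hyperresolution $\pi:Y_\bullet\to X$ whose terms are
disjoint unions of smooth toroidal varieties. It is assembled from equivariant
abstract blow-up squares, so it computes every functor with descent for those
squares. In particular $\underline\Omega^p_X\simeq\R\pi_*\Omega^p_{Y_\bullet}$.

\medskip
{\it Local structure.}
Let $X$ be an affine $G$-variety and $f\in k[X]$ a highest weight vector. Let $P$
be the stabilizer of $kf$, with unipotent radical $U_P$ and Levi subgroup
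$L\supset T$. The local structure theorem says that $X_f\cong U_P\times Z$ for a
closed $L$-stable subvariety $Z\subset X_f$. Hence $k[Z]=k[X]^{U_P}[1/f]$.

Now suppose that $X$ is normal, irreducible and spherical. Then
$k[X]=\bigoplus_{\mu\in\Gamma}V_\mu$ for a normal affine monoid $\Gamma$ of
dominant weights. Let $f_\mu\in V_\mu$ be a highest weight vector. Given a face
$F$ of the cone spanned by $\Gamma$, choose $\lambda\in\Gamma$ in its relative
interior and take $f=f_\lambda$. Then $Z$ is a normal affine spherical
$L$-variety with weight monoid $\Gamma+\Z\lambda$. It has a unique closed orbit
$L/H$, and $H$ is reductive. We call $L/H$ the {\em core} of $X$ along $F$.

\medskip
{\it Degeneration.}
With $X$ as in the last paragraph, put $h(\mu)=\langle2\rho^\vee,\mu\rangle$,
where $2\rho^\vee$ is the sum of the positive coroots. Popov's degeneration is
the flat family
\begin{equation}\label{Popov}
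t:\cX=\Spec\bigoplus_{\mu\in\Gamma,\ n\ge h(\mu)}V_\mu t^n\longrightarrow\mathbb A^1.
\end{equation}
Where $t\ne0$ it is $X\times\Gm$, and every orbit of the grading torus has a limit
in the special fiber $X_0$. This fiber is {\em horospherical}: each stabilizer
contains a maximal unipotent subgroup. Its orbits $O_F$ correspond to the faces
$F$, and $k[\overline O_F]=\bigoplus_{\mu\in F\cap\Gamma}V_\mu$.

\section{The inertia scheme and the complexes $\tOmega^p$}

Let $X$ be a $G$-variety. The action defines
$\alpha:\Omega^1_X\to\cO_X\otimes\fg^*$. Contraction with $\alpha$ makes
$\cK_X=\Omega^\bullet_X\otimes S$ into a complex, with $\Omega^j_X\otimes S$ in
homological degree $j$. It is a complex of graded $S$-modules if $\Omega^j_X$ is
given weight $j$.

\begin{defn}
The {\em inertia scheme} $I_X\subset X\times\fg$ is the relative spectrum of
$H_0(\cK_X)$. Let $\cS_X$ be the direct image on $X$ of the structure sheaf of the
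seminormalization of $(I_X)_{\rm red}$. It is a graded algebra, finite over
$\cO_X\otimes S$. We define $\tOmega^p_X$ to be the weight $p$ part of its Koszul
complex,
\[
\wedge^p\fg^*\otimes\cS_{X,0}\to\wedge^{p-1}\fg^*\otimes\cS_{X,1}\to\cdots\to\cS_{X,p},
\]
placed in degrees $0,\dots,p$. Thus
$\cS_X\otimes^{\mathbb L}_Sk=\bigoplus_p\tOmega^p_X[p]$.
\end{defn}

These constructions are functorial for equivariant maps. The augmentation
$\cK_X\to\cS_X$ induces natural maps $\Omega^p_X\to\tOmega^p_X$, equal up to sign
to $\wedge^p\alpha$.

\begin{ex}
Let $X$ be the affine toric variety of a cone $\sigma$, with character lattice $M$.
For $m\in\sigma^\vee\cap M$, let $\sigma(m)$ be the face of $\sigma$ on which $m$
vanishes. The weight $m$ part of $\cS(X)$ is the ring of functions on the $k$-span of
$\sigma(m)$ in $\fg$. Its Koszul homology is
$k\otimes\wedge^\bullet(M\cap\sigma(m)^\perp)$, so $\tOmega^p_X$ is a resolution
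of Danilov's sheaf.
\end{ex}

\begin{lem}\label{toroidal}
Let $Y$ be smooth toroidal with boundary $D$, and let $E\subset Y\times\fg$ be the
kernel of $\fg\otimes\cO_Y\to T_Y(-\log D)$.
\begin{enumerate}
\item The schemes $I_Y$ and $(I_D)_{\rm red}$ are, \'etale locally, reduced unions
of coordinate subspaces.
\item The map $\cK_Y\to\cS_Y$ is a quasi-isomorphism.
\item The ideal of $(I_D)_{\rm red}$ in $I_Y$ is isomorphic to $\omega_E$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose local coordinates with $D=\{x_1\cdots x_r=0\}$, and write the vector field
of $\xi\in\fg$ as $\sum_{i\le r}u_ix_i\partial_i+\sum_{j>r}u_j\partial_j$. Since the
action map is onto, $x_1,\dots,x_n,u_1,\dots,u_n$ are part of a coordinate system
on $Y\times\fg$. The complex $\cK_Y$ is the Koszul complex of the regular sequence
\[
x_1u_1,\ \dots,\ x_ru_r,\ u_{r+1},\ \dots,\ u_n ,
\]
and $(I_D)_{\rm red}$ is defined by the further equation $x_1\cdots x_r=0$. This
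proves (1). Unions of coordinate subspaces are seminormal, so (2) follows.

The annihilator of $x_1\cdots x_r$ in $\cO_{I_Y}$ is $(u_1,\dots,u_n)$, so the
ideal in (3) is $\cO_E(-D)$. The normal bundle of $E$ is the pullback of
$T_Y(-\log D)$, and adjunction gives $\omega_E\cong\cO_E(-D)$.
\end{proof}

\section{The $cdh$-cohomology of $\Omega^p$ for spherical varieties}

\begin{thm}\label{main}
For every spherical variety $X$ and every $p$, there is a quasi-isomorphism
$\tOmega^p_X\simeq\underline\Omega^p_X$ compatible with the maps from
$\Omega^p_X$. In particular, if $X$ is affine then
\[
H^q_\cdh(X,\Omega^p)\cong\Tor^S_{p-q}(\cS(X),k)_p,
\]
and this group is zero for $q>p$.
\end{thm}

For the proof, recall that $\underline\Omega^0_W$ depends only on $W_{\rm red}$,
and that its zeroth cohomology sheaf is the structure sheaf of the
seminormalization \cite[2.5]{NK}. For a union of coordinate subspaces we have
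$\underline\Omega^0_W\simeq\cO_W$, by Mayer--Vietoris for closed covers. Write
$\underline\cS_X$ for the direct image of $\underline\Omega^0_{I_X}$ on $X$, so
that $\mathcal H^0(\underline\cS_X)=\cS_X$.

\begin{lem}\label{acyclic}
If $X$ is spherical, then $\cS_X\simeq\underline\cS_X$. If $V\subset X$ is closed
and $G$-stable, then $\cS_X\to\cS_V$ is onto.
\end{lem}

\begin{proof}
Up to nilpotents, $X\mapsto I_X$ takes equivariant abstract blow-up squares to
abstract blow-up squares. Hence $\underline\cS$ has descent for them. Apply this
to \eqref{square}. By parts (1) and (3) of Lemma \ref{toroidal}, the fiber of
$\underline\cS_X\to\underline\cS_V$ is the derived direct image of $\omega_E$ on $X$.

The variety $E$ is smooth. The map $E\to X\times\fg$ is proper, and it is
birational onto its image because it is an embedding over $O$. By
Grauert--Riemenschneider vanishing, $\omega_E$ has no higher direct images on
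$X\times\fg$, and hence none on $X$. Thus $\cS_X\to\cS_V$ is onto, and
$\underline\cS_X$ and $\underline\cS_V$ have the same higher cohomology. Both
assertions follow by removing one open orbit at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi:Y_\bullet\to X$ be a toroidal hyperresolution. By descent for
$\underline\cS$ and Lemma \ref{acyclic}, the map of complexes of graded
$S$-modules
\begin{equation}\label{descent}
\cS_X\to\R\pi_*\cS_{Y_\bullet}\simeq\R\pi_*\cK_{Y_\bullet}
\end{equation}
is a quasi-isomorphism; the second identification is Lemma \ref{toroidal}(2).
Since $k$ has a finite free resolution over $S$, the functor
$-\otimes^{\mathbb L}_Sk$ commutes with $\R\pi_*$. In weight $p$ we obtain
$\tOmega^p_X\simeq\R\pi_*\Omega^p_{Y_\bullet}\simeq\underline\Omega^p_X$.
\end{proof}

\section{$K$-theory and Hochschild homology of spherical varieties}

In this section $X=\Spec R$ is an affine spherical variety. Let $C(R/\Q)$ be the
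cone of $HH(R/\Q)\to\mathbb H_\cdh(X,HH(-/\Q))$, and let $TK_n(R)$ be its $n$th
homology group. By \cite{NK}, we have $NK_n(R)\cong TK_n(R)\otimes_\Q t\Q[t]$, and
$R$ is $K_n$-regular if and only if $TK_j(R)=0$ for all $j\le n$.

Define $C(R/k)$ in the same way, using Hochschild homology over $k$. Computing
with a hyperresolution gives
$C(R/k)\simeq C(R/\Q)\otimes^{\mathbb L}_{HH(k/\Q)}k$. Both complexes are
homologically bounded below and $HH_0(k/\Q)=k$, so they have the same lowest
nonzero homology group, in the same degree. The Hodge decomposition
\cite[2.2]{CHW} and Theorem \ref{main} give
\begin{equation}\label{HH}
\mathbb H^{-j}_\cdh(X,HH(-/k))=\bigoplus_pH^{p-j}_\cdh(X,\Omega^p)
\cong\Tor_j^S(\cS(X),k).
\end{equation}
Let $Q(X)$ be the cokernel of $R\otimes S\to\cS(X)$, a graded $S$-module.

\begin{thm}\label{Kreg}
Let $X$ be an affine spherical variety.
\begin{enumerate}
\item $X$ is $K_{-1}$-regular, and $TK_0(R)\cong Q(X)/\fg^*Q(X)$.
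\item $X$ is $K_0$-regular if and only if $(I_X)_{\rm red}$ is seminormal.
\item $X$ is $K_1$-regular if and only if $I_X$ is reduced and seminormal.
\item $X$ is $K_2$-regular if and only if, in addition, $H_1(\cK_X)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{HH}, $C(R/k)$ has no negative homology, and its zeroth homology is the
cokernel of $R\to\cS(X)/\fg^*\cS(X)$. This proves (1).

Let $C'$ be the cone of $\cK(X)\to\cS(X)$. The map $\Omega^j_R\to HH_j(R/k)$ is an
isomorphism for $j\le1$. For $j=2$ its complement has Hodge weight $1$, and so maps
to zero in \eqref{HH}. Hence, for $n\le2$, the complex $C(R/k)$ is acyclic in
degrees $\le n$ if and only if $C'\otimes^{\mathbb L}_Sk$ is. By the graded Nakayama
lemma this holds if and only if $C'$ is acyclic in degrees $\le n$. For $n=0$ this
says that $\cO(I_X)\to\cS(X)$ is onto. For $n=1$ it says that this map is bijective,
and for $n=2$ that moreover $H_1(\cK_X)=0$.
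\end{proof}

\begin{cor}\label{K0}
If $X$ is a spherical cone, then $K_n(X)=0$ for $n<0$ and
\[
K_0(X)\cong\Z\oplus Q(X)/\fg^*Q(X).
\]
The degree $p$ part of the second summand is the Adams eigenspace
$K_0^{(p+1)}(X)$. In particular, $K_0(X)=\Z$ if and only if $X$ is $K_0$-regular.
\end{cor}

\begin{proof}
As $R$ is graded, $K_n(R)/K_n(k)$ is a summand of $NK_n(R)$, which vanishes for
$n<0$. By \cite[1.2]{cones}, $K_0^{(1)}(R)=R^+/R$, where $R^+$ is the
seminormalization, and for $p\ge1$ the group $K_0^{(p+1)}(R)$ is the cokernel of
\[
d:H^p_\cdh(X,\Omega^{p-1}_{/\Q})\to H^p_\cdh(X,\Omega^p_{/\Q}).
\]
The source is a summand of $TK_{-1}(R)=0$. The targets, together with $R^+/R$, are
the Hodge components of $TK_0(R)$.
\end{proof}

\begin{cor}\label{sub}
A closed $G$-stable subvariety $V$ of a $K_0$-regular affine spherical variety $X$
is $K_0$-regular.
\end{cor}

\begin{proof}
By Lemma \ref{acyclic}, $Q(V)$ is a quotient of $Q(X)=0$.
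\end{proof}

Taking $X$ to be a space of generic, symmetric or alternating matrices, we see that
$K_0=\Z$ for the corresponding determinantal varieties. Condition (4) of the
theorem, by contrast, fails for every singular cone.

\begin{prop}\label{K2}
A $K_2$-regular spherical cone is an affine space.
\end{prop}

\begin{proof}
Enlarge $G$ so that its center contains the grading torus. Choose a minimal
presentation $R=k[x_1,\dots,x_N]/J$ with the $x_i$ eigenvectors of $T$. Suppose
$J\ne0$, and let $f\in J$ be an eigenvector of least degree, with weight $\chi$.
Choose $\xi\in\operatorname{Lie}T$ so that the weights vanishing on $\xi$ are
exactly the rational multiples of $\chi$. No root is among them, since $\chi$ is
nontrivial on the grading torus. So the connected centralizer of $\xi$ is $T$.
It has finitely many orbits on the zero locus $X^\xi$, and acts there through a
torus of rank at most one. Hence $\dim X^\xi\le1$.

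Let $k_\xi$ be the residue field of $S$ at $\xi$. The complex $C'$ above is acyclic in
degrees $\le2$, hence so is $C'\otimes_S^{\mathbb L}k_\xi$. On a smooth $G$-variety
$Y$, restriction of forms is a quasi-isomorphism
$(\Omega^\bullet_Y,\iota_\xi)\to\bigoplus_p\Omega^p_{Y^\xi}[p]$, as one sees by
linearizing $\xi$. Now \eqref{descent} shows that restriction gives isomorphisms
\begin{equation}\label{restrict}
H_j(\Omega^\bullet_R,\iota_\xi)\cong\bigoplus_pH^{p-j}_\cdh(X^\xi,\Omega^p),
\qquad j=0,1.
\end{equation}
Write $\xi x_i=c_ix_i$. Let $\mathfrak a$ be the ideal generated by the $x_i$ with
$c_i\ne0$, and put $\bar R=R/\mathfrak aR$. The case $j=0$ says that $\bar R$ is
reduced and seminormal. Being graded of dimension $\le1$, it is the ring of a point
or of a union of coordinate axes.

If there are two or more axes, lift coordinates on two of them to $a,b\in R$ killed by
$\xi$. The cycle $a\,db$ is not a boundary, since its image in $\Omega^1_{\bar R}$ is
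nonzero. But it vanishes on every axis, contradicting \eqref{restrict}.

Otherwise $\bar R$ is a polynomial ring, so $J\subset\mathfrak a$ by minimality.
Write $f=\sum_{c_i\ne0}a_ix_i$, with all terms of weight $\chi$, and put
$\omega=\sum c_i^{-1}a_i\,dx_i$. Then $\iota_\xi\omega=f$, so $\omega$ defines a
cycle, and it restricts to zero on $X^\xi$. By \eqref{restrict} it is a boundary.
As $f$ has least degree, this means that $\omega=\iota_\xi\eta+dg$ over the
polynomial ring, for some $g\in J$ of weight $\chi$. Applying $\iota_\xi$ gives
$f=\xi g=0$, a contradiction.
\end{proof}

\section{The stable Gubeladze theorem}

In this section $X$ is a normal irreducible affine spherical variety. For a
reductive subgroup $H$ of a connected reductive group $L$, let $N^\bullet(L,H)$ be
the quotient of the graded ring $k[\fh]^{H^\circ}$ by the ideal generated by the
restrictions of the elements of $k[\fl]^L$ of positive degree. Thus $N^{>0}(L,H)=0$
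exactly when $k[\fl]^L\to k[\fh]^{H^\circ}$ is onto. Our goal is the following
result.

\begin{thm}\label{cores}
Let $p\ge1$. If $N^p(L,H)=0$ for every core $L/H$ of $X$, then
$H^p_\cdh(X,\Omega^p)=0$. In particular, $X$ is $K_0$-regular if
$k[\fl]^L\to k[\fh]^{H^\circ}$ is onto for every core.
\end{thm}

The statement is unaffected by extension of algebraically closed fields, so we
take $k=\C$ for the proof. We first treat flag varieties and horospherical orbits,
and then compare $X$ with $X_0$. For $q>p$ the next lemma is contained in
\cite{Broer}.

\begin{lem}\label{flag}
If $\cL$ is ample on $Y=G/P$, then $H^q(Y,\Omega^p\otimes\cL)=0$ whenever $q\ge p$
and $q\ge1$.
\end{lem}

\begin{proof}
We may assume that $G$ is semisimple and simply connected. Let
$W_P\subset Y\times G$ be the preimage of the diagonal under the smooth map
$(y,g)\mapsto(y,gy)$.

The complement of the open $G$-orbit in $G/B\times G/B$ is a divisor of class
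$(\rho,\rho)$. Its preimage $\Theta\subset G/B\times G$ has class $2\rho$, so
$K+\Theta\sim0$. The Bott--Samelson variety of the longest Weyl group element is
a crepant log resolution of $G/B$ together with its Schubert divisors; its boundary is
reduced and has a stratum over the $B$-fixed point \cite[2.2.2]{BK}. Hence
$(G/B\times G,\Theta)$ is log canonical, with $W_B$ as a log canonical center.

The image of $W_B$ in $Y\times G$ is $W_P$, because every element of $P$ lies in a
Borel subgroup of $P$. So $Y\times G$ is a quasi-log canonical variety with trivial
quasi-log canonical class, and $W_P$ is one of its centers. The vanishing theorem
of Ambro and Fujino \cite[4.4]{Ambro}, \cite[Ch.~6]{Fujino} says that the ideal of
such a center, twisted by a line bundle ample over $G$, has no higher direct images
on $G$. Since also $H^{>0}(Y,\cL)=0$, the complex $\R\Gamma(W_P,\cL)$ is a single
$k[G]$-module, generated by $H^0(Y,\cL)$.

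Its derived fiber at $1\in G$ is the cohomology of $\cL$ on the derived
self-intersection of the diagonal of $Y$. By the Hochschild--Kostant--Rosenberg
theorem this is $\bigoplus_p\R\Gamma(Y,\Omega^p\otimes\cL)[p]$. So this complex has no
positive cohomology, and $\sum_p\dim H^p(Y,\Omega^p\otimes\cL)\le\dim H^0(Y,\cL)$.
\end{proof}

We will use mixed Hodge modules \cite{Sa88,Sa90}. For a bounded complex $M$ of them on
an affine variety $W$, put
\[
\mathsf H^{p,q}(M)=\mathbb H^{p+q}(W,\gr^F_{-p}\DR M).
\]
These are finitely generated $k[W]$-modules. They have long exact sequences in $q$,
and commute with proper direct images. One has
$\mathsf H^{p,q}(\Q_W)=H^q_\cdh(W,\Omega^p)$ \cite{Sa00}. If $j$ is the inclusion of
the complement of a normal crossing divisor $D$ in a smooth variety, then
$\gr^F_{-p}\DR(j_!\Q)=\Omega^p(\log D)(-D)[-p]$. Finally,
\begin{equation}\label{twist}
\mathsf H^{p,q}(M(-a)[-i])=\mathsf H^{p-a,\,q+a-i}(M).
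\end{equation}

\begin{lem}\label{horo}
Write $O_F=G/H$, and let $\phi:G/H^\circ\to X_0$ be the natural map. Then
$\mathsf H^{p,q}(\phi_!\Q)=0$ for $q\ge p$, unless $p=q=0$.
\end{lem}

\begin{proof}
The normalizer $P$ of $H$ is parabolic and $A=P/H^\circ$ is a torus. Let $\tilde A$
be a toric resolution of the affine toric variety whose weights are the characters
of $A$ lying in $F$. Then $Y=G\times^P\tilde A$ is proper over $X_0$, and $G/H^\circ$
is the complement of a normal crossing divisor $D\subset Y$. Thus
$\mathsf H^{p,q}(\phi_!\Q)=H^q(Y,\Omega^p(\log D)(-D))$.

The bundle $\Omega^1_Y(\log D)$ is an extension of a trivial bundle by the pullback
of $\Omega^1_{G/P}$. On the fibers $\cO(-D)$ is $\omega_{\tilde A}$, so its derived
direct image on $G/P$ is $\bigoplus\cL_\mu$, where $\mu$ runs over the characters in
the relative interior of $F$. These line bundles are ample. Hence our group is
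filtered by subquotients of sums of the groups $H^q(G/P,\Omega^i\otimes\cL_\mu)$
with $i\le p$, and Lemma \ref{flag} applies.
\end{proof}

Let $\Psi$ be the complex of nearby cycles of $\Q_\cX$ for the family \eqref{Popov},
normalized so that its stalks are the cohomology of the Milnor fibers.

\begin{lem}\label{stalk}
Let $L/H$ be the core along $F$. There is a point $x\in O_F$ such that all Hodge
types of $H^i(\Psi_x)$ have the form $(a,a)$ with $i\le2a$, and $i=2a$ occurs only if
$N^a(L,H)\ne0$.
\end{lem}

\begin{proof}
Apply the local structure theorem to $\cX$, the group $G\times\Gm$, and the function
$f_\lambda t^{h(\lambda)}$. The slice $\cZ$ has
\[
k[\cZ]=\bigoplus_{\mu\in\Gamma+\Z\lambda,\ n\ge h(\mu)}V^L_\mu t^n ,
\]
where $V^L_\mu$ is the simple $L$-module of highest weight $\mu$. Its fiber over
$t=1$ is $Z$. The group of units $\Lambda$ of $\Gamma+\Z\lambda$ consists of
characters of $L$. The units $f_\mu t^{h(\mu)}$, $\mu\in\Lambda$, define an
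equivariant map from $\cZ$ to the torus $A=\Spec k[\Lambda]$. Let $\cZ'$ be its fiber
over $1$, and $L'$ the kernel of $L\to A$. The connected center of $L$ maps onto
$A$, so $U_P\times Z(L)^\circ\times\cZ'\to\cX$ is smooth. We may therefore compute
$\Psi$ on $\cZ'$.

We claim that $\cZ'$ is a cone. The cocharacter $\ell=2\rho^\vee-2\rho_L^\vee$ is
central in $L$. Give $V^L_\mu t^n$ the degree
\[
n-\langle\ell,\mu\rangle=(n-h(\mu))+\langle2\rho^\vee_L,\mu\rangle\ge0.
\]
This is zero only if $n=h(\mu)$ and $\mu$ is a character of $L$. Choose a central
cocharacter $\ell'$ which vanishes on $\Lambda$ and is positive on the other
characters of $L$ in $\Gamma+\Z\lambda$. Adding $\ell'$ to a large multiple of the
degree gives a nonnegative grading of $k[\cZ]$ with $k[\Lambda]$ in degree zero.
This proves the claim. The vertex $x$ of $\cZ'$ lies in every nonempty closed
$L\times\Gm$-stable subset of $\cZ$. So $x\in\overline O_F$, and $x\in O_F$ because
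$f_\lambda t^{h(\lambda)}$ is nonzero at $x$.

The function $t$ is homogeneous of positive degree on $\cZ'$. Hence its Milnor fiber
at $x$ is homotopy equivalent to $Z'=\cZ'\cap\{t=1\}$. The family over $t\ne0$ becomes
trivial after a finite base change, so $H^i(\Psi_x)$ and $H^i(Z')$ have the same Hodge
numbers.

By Luna's slice theorem $Z=L\times^HW$, where the only closed $H$-orbit in $W$ is a
fixed point. Such a $W$ is contractible, by the Kempf--Ness retraction \cite{Neeman}.
The units $f_\mu$ are constant on $W$, so $Z'\cong L'\times^HW$ and
$H^*(Z')=H^*(L'/H)$. Each component of $L'/H$ is a finite quotient of
$L'^\circ/H^\circ$. The cohomology of the latter is that of Cartan's Koszul complex
\[
H^*(BH^\circ)\otimes\wedge^\bullet(\text{primitive classes of }L'^\circ).
\]
Here $H^{2a}(BH^\circ,\C)=\C[\fh]^{H^\circ}_a$ has type $(a,a)$, and a primitive class
of degree $2d-1$ has type $(d,d)$ \cite[9.1]{Deligne}. So classes of type $(a,a)$
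have degree at most $2a$, and those of degree $2a$ form
$N^a(L'^\circ,H^\circ)=N^a(L,H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cores}]
The cohomology sheaves of $\Psi$ are $G$-equivariant. On each orbit they are
therefore local systems, which become constant on the cover used in Lemma \ref{horo}.
Filter $\Psi$ by orbits, then by cohomological degree, then by weight. By Lemma
\ref{stalk}, the pieces are summands of sums of complexes $\phi_!\Q(-a)[-i]$, where
$i\le2a$, and $i<2a$ if $a=p$. Now \eqref{twist} and Lemma \ref{horo} give
\begin{equation}\label{psi}
\mathsf H^{p,p}(\Psi)=\mathsf H^{p-1,p}(\Psi)=0.
\end{equation}

Let $j$ be the inclusion of $\{t\ne0\}$ in $\cX$, and embed $\cX$ in an affine space
with $t$ as a coordinate. For a mixed Hodge module $M=j_!j^*M$, the filtered complex
$\DR M$ is quasi-isomorphic to $\Omega^\bullet(\log t)\otimes V^{>0}M$, where $V$ is the
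decreasing $V$-filtration along $t$ (\cite[3.4]{Sa88}; see also \cite{Wei}). The
function $t$ is injective on $\gr^FV^{>0}M$, and its cokernel is filtered by the
$\gr^F\gr_V^\beta M$ with $0<\beta\le1$, which make up the nearby cycles. Separating the
forms divisible by $dt/t$, we see that the cone of $t$ on $\gr^F_{-p}\DR(j_!\Q)$ is an
iterated extension of summands of $\gr^F_{-p}\DR\Psi$ and of
$\gr^F_{1-p}\DR\Psi[-1]$. By \eqref{psi}, $t$ acts surjectively on the finitely
generated module $\mathsf H^{p,p}(j_!\Q)$. Hence the support of this module is a closed set
disjoint from $X_0$.

After inverting $t$, the module becomes $H^p_\cdh(X\times\Gm,\Omega^p)$, which contains
$H^p_\cdh(X,\Omega^p)[t,t^{-1}]$ as a summand. If this summand were nonzero, the support
would contain an orbit $\{y\}\times\Gm$, and therefore its limit point in $X_0$. This
proves the first assertion. The second follows from Theorem \ref{Kreg}(1) and
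\eqref{HH}, since $H^0_\cdh(X,\cO)=k[X]$ by normality.
\end{proof}

A spherical orbit $G/H$ always has rank at least $\rk G-\rk H$, which is the least
dimension of a $T$-orbit in it. It has {\em minimal rank} if equality holds
\cite{Res}, and an irreducible spherical variety has minimal rank if its open orbit does.
Toric varieties, horospherical varieties and reductive monoids are examples, as are
the embeddings of $GL_{2n}/Sp_{2n}$ and of $(E_6\times\Gm)/F_4$.

\begin{lem}\label{hered}
Every orbit in a spherical variety of minimal rank has minimal rank.
\end{lem}

\begin{proof}
Let $r$ be the rank of the open orbit. Suppose first that the variety is smooth
toroidal. An orbit of codimension $c$ then has rank $r-c$. For $y$ in this orbit,
$T_y^\circ$ acts on the normal space by $c$ characters. Let $T'$ be the identity
component of their common kernel. The fixed locus of $T'$ is smooth, and its tangent
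space at $y$ maps onto the normal space, so it meets the open orbit. Hence
$\dim Ty+c\ge\dim T/T'\ge r$, as required.

In general, an orbit $O'$ is the proper image of an orbit $O$ in a toroidal
resolution. For $z\in O'$, the torus $T_z^\circ$ fixes a point $y\in O$ over $z$. Then
$\dim Tz\ge\dim Ty\ge\rk O\ge\rk O'$.
\end{proof}

\begin{thm}\label{minrank}
Every normal affine spherical variety $X$ of minimal rank is $K_0$-regular, as are all
its closed $G$-stable subvarieties. If $X$ is a cone, then $K_0(X)=\Z$.
\end{thm}

\begin{proof}
Each slice $Z$ has the same rank as $X$, and its open $L$-orbit lies in the open
$G$-orbit. Hence $Z$ has minimal rank, and by Lemma \ref{hered} so does the core
$L/H$. By Ressayre's classification \cite{Res}, a pair $(\fl,\fh)$ of minimal rank with
$H$ reductive is a product of abelian pairs, pairs $(\mathfrak s,\mathfrak s)$, diagonal
pairs $(\mathfrak s\oplus\mathfrak s,\mathfrak s)$, and pairs of type
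\[
(A_{2n-1},C_n),\quad(D_n,B_{n-1}),\quad(B_3,G_2),\quad(E_6,F_4).
\]
In each case restriction of invariant polynomials is onto. Indeed, in the last four
cases the invariants of $\fh$ are generated by traces of powers in the representation of $\fl$ of
dimension $2n$, $2n$, $7$ and $27$, respectively. Now apply Theorem \ref{cores} and
Corollaries \ref{sub} and \ref{K0}.
\end{proof}

\begin{cor}
Let $Y$ be a smooth projective spherical variety and $\cL$ an ample line bundle. Then
$H^q(Y,\Omega^p\otimes\cL)=0$ for $q>p$. If $Y$ has minimal rank, the same holds for
$q=p>0$.
\end{cor}

\begin{proof}
The cone $X=\Spec\bigoplus_nH^0(Y,\cL^n)$ is normal and spherical for a finite cover of
$G\times\Gm$, and it has minimal rank if $Y$ does. Resolving it by the total space of
$\cL^{-1}$, as in \cite[\S2]{cones}, exhibits $H^q(Y,\Omega^p\otimes\cL)$ as a summand
of $H^q_\cdh(X,\Omega^p)$ for $q>0$. Apply Theorems \ref{main} and \ref{minrank}.
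\end{proof}

We conclude by showing that the hypothesis of Theorem \ref{cores} cannot be dropped.

\begin{prop}\label{huge}
Let $G/H$ be spherical, with $G$ semisimple and $H$ connected reductive. If
$k[\fg]^G\to k[\fh]^H$ is not onto, then there is a normal spherical cone $X$ for
$G\times\Gm$, with open orbit $G/H\times\Gm$, such that $K_0(X)$ contains a nonzero
$k$-vector space.
\end{prop}

\begin{proof}
Write $k[G/H]=\bigoplus V_\mu$ and put $X=\Spec\bigoplus_{n\ge2h(\mu)}V_\mu w^n$. This
is a normal spherical cone with open orbit $\{w\ne0\}$, and its degree one part is
$kw$. Choose $\gamma\in k[\fh]^H$ which is not a restriction. It defines a function on
the inertia scheme of the open orbit, and it is integral over $k[\fg]^G$.

Let $Y$ be a toroidal resolution of $X$, and $E$ as in Lemma \ref{toroidal}. As $E$ is
normal, $\gamma$ extends to $E$. Since $w$ vanishes on $D$, we have
$w\gamma\in H^0(E,\cO(-D))$, and this group lies in $\cS(X)$ by the proof of Lemma
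\ref{acyclic}. Suppose $w\gamma$ were the restriction of a polynomial function on
$X\times\operatorname{Lie}(G\times\Gm)$. Projecting to $G$-invariants and to degree one
on $X$, we could take this function to be $wc$, with $c$ an invariant polynomial on
the Lie algebra. Then $\gamma=c|_\fh$, a contradiction. Hence $Q(X)\ne0$, and Corollary
\ref{K0} applies.
\end{proof}

\begin{ex}
Let $X=\{(v,w)\in\mathfrak{sl}_2\times\mathbb A^1\mid-\det v=w^{2m}\}$, that is,
$xy+z^2=w^{2m}$. This is a normal spherical cone for $SL_2\times\Gm$. Over the open orbit,
a point of $I_X$ has $\xi=\gamma v/w^m$ for a scalar $\gamma$, and $\gamma^2=-\det\xi$.
As above, $w^j\gamma\in\cS(X)$ for all $j\ge1$. The $SL_2$-invariant polynomial functions
linear in $\xi\in\mathfrak{sl}_2$ are the $k[w]$-multiples of $\operatorname{tr}(v\xi)=2w^m\gamma$.
Hence $w\gamma,\dots,w^{m-1}\gamma$ span a copy of $k^{m-1}$ in $K_0^{(2)}(X)$. For
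$m\ge2$ and $k=\C$, the Grothendieck group of this affine spherical threefold is
uncountable.
\end{ex}

\end{document}
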